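# Total correlations of the diagonal ensemble: exact logarithmic scaling and its limits as an indicator for ergodicity breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The total correlations of the infinite time averaged state have been proposed as an indicator of ergodicity breaking, growing like $\ln N$ in ergodic systems of $N$ spins and like $N$ otherwise. The evidence in concrete models has been numerical. Here we derive the scaling rigorously and show that this dichotomy fails in both directions. For free fermions with a delocalized correlation matrix we determine the total correlations up to a bounded error. In an integrable XX ring they equal $\ln N+O(1)$ for typical product states and $\frac32\ln N+O(1)$ for an explicit one, and their 2-Renyi version is typically sub-extensive. Conversely, the Néel quenches on which the proposal was tested have extensive von Neumann total correlations at every defect or disorder strength. What remains informative is the prefactor of the logarithm. At uniform density the proposed ergodicity condition fixes it to $1/2$, whereas it is at least $3/4$ for every free fermion quench.

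## I. Introduction

How much of its Hilbert space an isolated system explores is a question as old as quantum statistical mechanics [1]. The answer is encoded in the diagonal ensemble $\omega$, the infinite time average of the evolving state. Its purity controls equilibration [2], and its entropy is a candidate for the thermodynamic entropy after a quench.

Goold *et al.* [3] suggested probing ergodicity through the total correlations of $\omega$. Pietracaprina, Gogolin and Goold [4] extended this to Renyi entropies and proposed it as a generic indicator. They showed that a state exploring a constant fraction of the zero magnetization subspace has at most logarithmic total correlations. From exact diagonalization of Néel quenches they concluded that the growth is logarithmic in ergodic chains, and linear in integrable and many-body localized ones.

Exact results on integrable systems seem to support this picture. When quasiparticles are produced in pairs, the diagonal entropy is half of the thermodynamic one [5,6], and other periodic states give other ratios [7]. For an arbitrary Slater determinant, a theorem of Anari, Oveis Gharan and Vinzant [8] bounds the entropy below by half the sum of the mode entropies. Mészáros [9] obtained the entropy density for tight, locally convergent sequences of correlation matrices.

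Much less is known close to the maximal entropy. Shiraishi and Tasaki [10] studied $k$ free fermions at density $\nu\le1/5$ on a ring of prime length. They proved that random states confined to half the ring have an effective dimension within a factor $e^{\nu k}$ of the maximum. Shiraishi [11] recently proved subsystem thermalization from product states in a slightly perturbed version of this ring, using an effective dimension bound that gives about $2^{N/2}$ at half filling. Logarithmic corrections are known for Haar random Slater determinants [12,13], where they follow from unitary invariance. We know of no comparable result for a product state evolving under a fixed short-range Hamiltonian at half filling.

The purpose of this work is to supply such a result and to decide the proposal of Ref. [4]. Theorem 1 gives the logarithmic law, with its prefactor, for deterministic correlation matrices. Theorem 2 separates all free fermion quenches from the ergodic value. Theorems 3 and 4 treat an integrable ring, and Theorem 5 treats the interacting models of Ref. [4].

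## II. Ergodicity and total correlations

All logarithms are natural. The symbols $C$ and $c$ denote positive constants independent of the system size, and $\|\cdot\|$ is the operator norm.

### A. A condition for ergodicity

Let $S_\alpha(\omega)=(1-\alpha)^{-1}\ln\operatorname{tr}\omega^\alpha$, with $S_1$ the von Neumann entropy, and let $\omega_x$ be the marginal on site $x$. The total correlations are

$$T_\alpha(\omega)=\sum_{x=1}^N S_\alpha(\omega_x)-S_\alpha(\omega).$$

The sector with $k$ up spins has dimension $d=\binom Nk$. The ergodicity condition of Ref. [4] demands, for some $\lambda>0$ independent of $N$, that

$$S_\alpha(\omega)\ge\ln(\lambda d).\tag{1}$$

Suppose that every site has the same density $k/N\in[\frac13,\frac23]$ in $\omega$. Stirling's formula then gives

$$T_1(\omega)=\tfrac12\ln N+\big[\ln d-S_1(\omega)\big]+O(1).\tag{2}$$

The bracket is nonnegative. Hence for $\alpha=1$ condition (1) is equivalent to $T_1=\frac12\ln N+O(1)$, which is more restrictive than logarithmic growth.

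### B. Total correlations of free fermions

Consider a Slater determinant evolving under a quadratic, number conserving Hamiltonian that is nondegenerate in the relevant sector. The eigenvalues of $\omega$ are the probabilities of the eigenmode occupations, which we write as $\sigma_i=\pm1$. The modes in a set $A$ are all occupied with probability $\det K_A$, where $K$ is the one-body projector in the eigenmode basis.

It is convenient to use $\Gamma=2K-1$, which is Hermitian with $\Gamma^2=1$. With $\mathsf S$ the Shannon entropy, we define

$$\mathsf T(\Gamma)=\sum_i\mathsf S(\sigma_i)-\mathsf S(\sigma).$$

Let $g_i=\Gamma_{ii}$, and let $\Gamma^\circ$ be $\Gamma$ with its diagonal set to zero, so that $\|\Gamma^\circ\|\le2$. We need the quantities

$$B_{ij}=|\Gamma^\circ_{ij}|^2,\qquad W_{ij}=(\Gamma^\circ_{ij})^2,\qquad r_i=\sum_jB_{ij}^2,\qquad Q=\sum_ir_i .$$

Row $i$ of $B$ sums to $1-g_i^2$. With $\xi_i=1/(\sigma_i+g_i)$, the one- and two-mode probabilities are

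$$p(\sigma_i)=\tfrac12(1+g_i\sigma_i),\qquad p(\sigma_i,\sigma_l)=p(\sigma_i)p(\sigma_l)\,(1-B_{il}\xi_i\xi_l).\tag{3}$$

In particular, $\xi_i$ has mean zero and variance $1/(1-g_i^2)$.

Measuring mode $l$ leaves a Slater determinant on the remaining modes. Its matrix is the Schur complement [14]

$$\Gamma'_{ij}=\Gamma_{ij}-\xi_l\,u_{ij},\qquad u_{ij}=\Gamma^\circ_{il}\Gamma^\circ_{lj}.\tag{4}$$

The chain rule for the entropy gives, with $I$ the mutual information,

$$\mathsf T(\Gamma)=\sum_{i\ne l}I(\sigma_i:\sigma_l)+\mathbb E\,\mathsf T(\Gamma').\tag{5}$$

We will iterate this identity in a random order, as is also done in Ref. [9]. The new task is to control the conditioned matrices until only $O(1)$ modes are left.

### C. Scaling of the total correlations

Let $\Pi_n$ be the $n\times n$ matrix with all entries $1/n$. Put $a=n^{-9/10}$, $\rho=n^{-19/20}$ and $\theta=n^{-1/4}$. We call an $n\times n$ matrix $\Gamma$ *flat* if, for all $i$ and $j$,

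$$|\Gamma_{ij}|^2\le a,\qquad r_i\le\rho,\qquad\|B-\Pi_n\|\le\theta,\tag{6}$$

and if in addition either $\Gamma$ is real (class $\beta=1$) or $\|W\|\le\theta$ (class $\beta=2$).

**Theorem 1.** *Let $\Gamma$ have size $N$ and satisfy the flatness bounds of class $\beta$ with their right-hand sides halved. Then*

$$\mathsf T(\Gamma)=\Big(\frac12+\frac1\beta\Big)\ln N+\frac Q4+O(1),\tag{7}$$

*where the error is bounded by an absolute constant.*

No randomness of $\Gamma$ is assumed. It is supplied by the measurement outcomes, which drive $Q$ towards $\kappa=1+2/\beta$, the normalized fourth moment of a real or complex Gaussian. The proof has three steps.

*Step 1: one measurement.* Let $\Gamma$ be flat of size $n\ge n_0$, where $n_0$ is a large absolute constant. Choose $l$ uniformly and measure $\sigma_l$. Then $\xi=\xi_l$ satisfies $|\xi|\le2$, $\mathbb E[\xi|l]=0$ and $\mathbb E[\xi^2|l]=1+O(a)$.

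Expanding the logarithm in Eq. (3) gives $I(\sigma_i:\sigma_l)=\frac12B_{il}^2(1+O(a))$. Since $Q\le n\rho$, Eq. (5) becomes

$$\mathsf T(\Gamma)-\mathbb E\,\mathsf T(\Gamma')=\frac Q{2n}+O(a\rho).\tag{8}$$

To follow $Q$, we use the expansion

$$|z-\xi u|^4=|z|^4-4\xi|z|^2\operatorname{Re}(\bar zu)+\xi^2\big[4|zu|^2+2\operatorname{Re}(\bar z^2u^2)\big]+O(|z||u|^3+|u|^4).$$

Insert $z=\Gamma_{ij}$ and $u=u_{ij}$, and sum over $j\ne i,l$. For $i\ne l$ this yields

$$r_i'-r_i=-B_{il}^2-4\xi U_{il}+\xi^2V_{il}+O(a|\Gamma_{il}|^3),\tag{9}$$

where

$$U_{il}=\operatorname{Re}\sum_jB_{ij}\bar\Gamma_{ij}u_{ij},\qquad V_{il}=4B_{il}(B^2)_{li}+2\operatorname{Re}\big[W_{il}(W^2)_{li}\big].$$

The remainder was bounded using $\sum_j|\Gamma_{ij}||\Gamma_{lj}|^3\le a$, which follows from the Cauchy–Schwarz inequality.

Let $b_i$ and $w_i$ be the columns of $B$ and $W$. Both have squared length $r_i$. Flatness gives

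$$(B^3)_{ii}=b_i^TBb_i=\frac{(1-g_i^2)^2}{n}+O(\theta\rho)=\frac1n+O(n^{-6/5}).$$

In class 1 we have $W=B$. In class 2 we have $|(W^3)_{ii}|\le\theta\rho=n^{-6/5}$. In both classes $|V_{il}|\le6B_{il}(B^2)_{li}$ and $(B^2)_{li}\le\rho$. Therefore

$$\sum_lV_{il}=\frac{2\kappa}n+O(n^{-6/5}),\qquad\sum_l|V_{il}|\le\frac Cn,\qquad|V_{il}|\le6a\rho.\tag{10}$$

Further, $U_{il}=\operatorname{Re}[\Gamma^\circ_{il}(\Gamma^\circ v)_l]$, where $v_j=B_{ij}\bar\Gamma_{ij}$ and $\|v\|^2\le a\rho$. Hence

$$\sum_lU_{il}^2\le4a^2\rho.\tag{11}$$

Now sum Eq. (9) over $i\neq l$, subtract the removed row $r_l$, and average. Since $\sum_i|\Gamma_{il}|^3\le\sqrt a$, the remainders total $O(a^{3/2})$, and we obtain

$$\mathbb E\,Q'-Q=\frac2n(\kappa-Q)+O(n^{-6/5}).\tag{12}$$

*Step 2: flatness persists.* Repeat the measurement. Let $\tau$ be the first size at which flatness fails, or $n_0$ if that is reached first. We claim that

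$$\mathbb P(\tau=m')\le C\exp(-c\,m'^{\,c})\qquad\text{for }m'>n_0.\tag{13}$$

We use two martingale inequalities.

- Freedman's inequality [15] applies to a real martingale with increments bounded by $R$ and total conditional variance at most $\Sigma$. It changes by $t$ or more with probability at most $2\exp[-t^2/(2\Sigma+2Rt/3)]$.
- The matrix Azuma inequality [16] applies to a sum of at most $m$ Hermitian martingale differences of size $m\times m$ and norm at most $R$. The sum has norm $t$ or more with probability at most $2m\exp[-t^2/(8mR^2)]$.

Set $m=\min(2m',N)$ and condition on the history up to size $m$, assuming that the matrix is still flat there. Follow the process down to size $m'$. Set all increments to zero once flatness has been lost, and freeze each entry or row when one of its indices is measured. Over this range $a$, $\rho$ and $\theta$ vary only by constant factors, so we evaluate them at $m$.

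*Entries.* By Eq. (4), $\Gamma_{ij}$ is a martingale with increments at most $Ca$. Its conditional variance per step is at most $Cm^{-1}\sum_lB_{il}B_{lj}\le C\rho/m$. Apply Freedman's inequality to its real and imaginary parts, with $\Sigma=C\rho$. The entry moves by at most $m^{-0.46}=o(\sqrt a)$, except with probability $C\exp(-cm^{0.03})$.

*Rows.* The first term in Eq. (9) is nonpositive. The remainders add up to at most $Cma^{5/2}\le C/m$. By Eq. (10), the conditional means of $\xi^2V_{il}$ also add up to at most $C/m$. By Eqs. (10) and (11), what is left is a martingale with $R=Ca\sqrt\rho$ and $\Sigma=Ca^2\rho$. Taking $t=1/m$, we find that $r_i$ increases by at most $C/m=o(\rho)$, except with probability $C\exp(-cm^{3/8})$.

*Norms.* Let $D$ be the diagonal matrix with entries $D_{ii}=\Gamma^\circ_{il}$. At size $n$, Eq. (4) shows that $B'-\Pi_{n-1}$ and $W'$ are principal submatrices of $B-\Pi_n+\Delta_B$ and $W+\Delta_W$, where

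$$\Delta_B=-2\xi\operatorname{Re}\big(D\overline{\Gamma^\circ}D^\dagger\big)+\xi^2b_lb_l^T-\frac{\Pi_n}{n-1}+O(a^2),$$

$$\Delta_W=-2\xi\,D\Gamma^\circ D^\dagger+\xi^2w_lw_l^\dagger+O(a^2).$$

Here the real part is taken entrywise, and the $O(a^2)$ terms are diagonal matrices. Both increments have norm at most $Ca$. Up to errors of norm $O(a^2)$, their conditional means are $(B^2-\Pi_n)/n$ and $W^2/n$.

The row sums of $B$ give $\|(B-\Pi_n)\Pi_n\|\le a$, so $B^2-\Pi_n=(B-\Pi_n)^2+O(a)$. The conditional means of $\Delta_B$, and in class 2 those of $\Delta_W$, therefore add up to a matrix of norm at most $C(\theta^2+ma^2)\le Cm^{-1/2}$.

Pad all increments with zeros to size $m$. The final matrix is then a principal submatrix of the initial one plus the sum of the increments, and taking a principal submatrix cannot increase the norm. Apply the matrix Azuma inequality with $t=m^{-1/3}$. The norms $\|B-\Pi\|$ and, in class 2, $\|W\|$ increase by at most $Cm^{-1/3}=o(\theta)$, except with probability $Cm\exp(-cm^{2/15})$.

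At size $m$, each of these quantities lies below its threshold for size $m'$ by a fixed factor smaller than one. If $m=2m'$, this holds because the thresholds are negative powers of the size. If $m=N$, it holds by hypothesis. Equation (4) preserves reality. A union bound over the $O(m^2)$ quantities now proves Eq. (13), and in particular $\mathbb E\,\tau\le C$.

*Step 3: summation.* For a matrix of size $n$, put

$$\Psi=\mathsf T-\frac Q4-\frac\kappa2\ln n .$$

By Eqs. (8) and (12), the conditional mean change of $\Psi$ in each step before $\tau$ is

$$-\frac Q{2n}-\frac{\kappa-Q}{2n}+\frac\kappa{2n}+O(n^{-6/5})=O(n^{-6/5}).$$

These errors are summable, so the initial value of $\Psi$ differs by $O(1)$ from its mean at size $\tau$. Every matrix of size $n$, flat or not, has $0\le\mathsf T\le n\ln2$ and $0\le Q\le n$. That mean is therefore at most $C\,\mathbb E\tau=O(1)$ in modulus, which proves Eq. (7). ∎

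### D. A gap between free and ergodic scaling

Both prefactors in Eq. (7) exceed the ergodic value $1/2$. We now show that a gap is present without any flatness assumption.

**Theorem 2.** *Every Slater determinant of $k$ particles in $N$ modes, with $N/3\le k\le2N/3$, satisfies*

$$\mathsf S(\sigma)\le\ln\binom Nk-\frac14\ln N+C.$$

The proof combines sequential sampling [17] with the Welch bound [18]. List the occupied modes in a uniformly random order. The list has entropy $\mathsf S(\sigma)+\ln k!$. By Eq. (4), when $p$ entries remain they are distributed, given the earlier ones, as the particles of a Slater determinant with some rank $p$ projector $K$.

Write $K_{st}=\sqrt{K_{ss}K_{tt}}\,\langle\phi_s|\phi_t\rangle$ with unit vectors $\phi_s\in\mathbb C^p$. Put $q_s=K_{ss}/p$ and $x=|\langle\phi_s|\phi_t\rangle|^2$. The next two entries have marginals $q$ and joint law $\frac p{p-1}q_sq_t(1-x)$.

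Under the product law $q_sq_t$, the mean of $x$ is $1/p$. The mean of $x^2$ is the purity of $\sum_sq_s|\phi_s\rangle\langle\phi_s|^{\otimes2}$. This state lives on the symmetric subspace, so its purity is at least $2/[p(p+1)]$. Using $(1-x)\ln(1-x)\ge-x+x^2/2$, the conditional mutual information of the two entries obeys

$$I_p\ge\ln\frac p{p-1}-\frac1{p-1}+\frac1{p^2-1}\ge\frac1{p^2-1}-\frac1{2(p-1)^2}.$$

Let $\mathsf S_p$ be the conditional entropy of the next entry when $p$ remain. Counting the available modes gives $\mathsf S_p\le\ln(N-k+p)$, and exchangeability gives $\mathsf S_{p-1}=\mathsf S_p-I_p$. With $j=\lfloor\sqrt N\rfloor$,

$$\sum_{p\le j}\mathsf S_p=j\,\mathsf S_j-\sum_{p=2}^j(p-1)I_p\le\sum_{p\le j}\ln(N-k+p)+\frac{j^2}{N-k}-\frac12\ln j+C.$$

Adding the counting bounds for $p>j$ and subtracting $\ln k!$ completes the proof. ∎

Dephasing within degenerate levels only increases the entropy, so $S_\alpha(\omega)\le\mathsf S(\sigma)$ for $\alpha\ge1$ even when $H$ is degenerate. At these fillings, no number conserving free fermion quench from a Slater determinant can therefore satisfy condition (1) for $\alpha\ge1$. If the density in $\omega$ is uniform, Eq. (2) gives $T_1\ge\frac34\ln N-C$.

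## III. Examples

### A. An integrable ring

Our first example is the XX ring with a phase twist, as used in Refs. [10,11]:

$$H=\frac12\sum_{x\in\mathbb Z_N}\big(e^{i\phi}s_x^+s_{x+1}^-+\text{h.c.}\big).\tag{14}$$

We fix $\phi=1$ and take $N$ to be an odd prime. The initial states are the product states $|\eta\rangle$ with $2s^z_x=\eta_x=\pm1$.

The Jordan–Wigner transformation gives free fermions with periodic or antiperiodic boundary conditions. As $N$ is odd, the substitution $c_x\to(-1)^xc_x$ turns the second case into the first and reverses the sign of the hopping. The mode energies are thus $\pm\cos(2\pi j/N+\phi)$, with one sign in each sector. The modes are given by the Fourier matrix $F_{jx}=N^{-1/2}e^{2\pi ijx/N}$.

Each sector is nondegenerate, by an argument similar to that of Ref. [10]. The energy difference between two occupation patterns is $\pm\operatorname{Re}(e^{i\phi}z)$, where $z=\sum_jn_je^{2\pi ij/N}$ and the integers $n_j$ sum to zero without all vanishing. Irreducibility of the cyclotomic polynomial gives $z\ne0$. A degeneracy would then make $e^{2i}=-\bar z/z$ algebraic, contradicting Lindemann's theorem.

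**Theorem 3.** *Consider the Hamiltonian (14).*

*(a) If $\eta$ is uniformly distributed on $\{\pm1\}^N$, then $\mathbb E\,|T_1(\omega)-\ln N|\le C$.*

*(b) Let $N\equiv1\pmod4$, and let $\eta_x=1$ exactly when $x$ is a square modulo $N$, including $x=0$. Then $T_1(\omega)=\frac32\ln N+O(1)$.*

The quadratic residue state was also used in Ref. [11], for subsystem thermalization.

To prove the theorem, note that

$$\Gamma_{jj'}=\hat\eta(j-j'),\qquad\hat\eta(q)=\frac1N\sum_x\eta_xe^{2\pi iqx/N}.$$

Every mode has mean occupation $k/N$. Every eigenstate has density $k/N$ on every site. Hence $T_1(\omega)=\mathsf T(\Gamma)$ exactly.

The matrices $B$ and $W$ are circulant. The eigenvalues of $B-\Pi_N$ are $-\hat\eta(0)^2$ and

$$\frac1N\sum_x\eta_x\eta_{x+y}-\hat\eta(0)^2,\qquad y\ne0.$$

The eigenvalues of $W$ are $N^{-1}\sum_x\eta_x\eta_{y-x}-\hat\eta(0)^2$, with $y\in\mathbb Z_N$.

For (a), consider these two families of sums over $x$, together with the real and imaginary parts of $N\hat\eta(q)$. Each has mean at most $1$ in modulus and changes by at most $4$ under a spin flip. By the bounded differences inequality [19], all of them are at most $\sqrt N\ln N$ in modulus, outside an event of probability $O(N^{-2})$.

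Since $r_i\le\max_q|\hat\eta(q)|^2$, the hypotheses of Theorem 1 then hold with $\beta=2$ for large $N$. Moreover,

$$\mathbb EQ=N\sum_{q\ne0}\mathbb E|\hat\eta(q)|^4\le3 .$$

On the exceptional event we use $0\le T_1\le N\ln2$. This proves (a).

For (b), let $\chi$ be the Legendre symbol. The quadratic Gauss sum gives $\hat\eta(q)=\chi(q)/\sqrt N+1/N$, which is real. Also $\sum_x\eta_x\eta_{x+y}=2\chi(y)-1$ for $y\ne0$. Theorem 1 applies with $\beta=1$ and $Q=O(1)$. ∎

Thus logarithmic growth is the typical behavior of this integrable chain. By Eq. (2), a typical product state has diagonal entropy $\ln d-\frac12\ln N+O(1)$. The same deficit follows for Haar random Slater determinants from the product formula of Ref. [13].

### B. The 2-Renyi total correlations

The quantity $T_2$ is more sensitive than $T_1$ to rare, large overlaps, and one might hope that it is extensive in the integrable ring. This is not the case.

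**Theorem 4.** *For the Hamiltonian (14), all but a fraction $e^{-N^{2/3}}$ of the states $|\eta\rangle$ satisfy*

$$\frac1{\operatorname{tr}\omega^2}\ge2^Ne^{-CN^{2/3}\ln^3N},\qquad T_2(\omega)\le CN^{2/3}\ln^3N.$$

For sets $X$ of sites and $Y$ of modes, define

$$Z_k=\sum_{|X|=|Y|=k}|\det F_{Y,X}|^4,\qquad f(z)=\sum_{k=0}^NZ_kz^k .$$

Then $f(0)=1$ and $f(1)=\sum_\eta\operatorname{tr}\omega^2$. By Markov's inequality and $S_2(\omega_x)\le\ln2$, it suffices to show that $\ln f(1)\le CN^{2/3}\ln^3N$. We bound the dilute sectors directly and reach the others through a Lee–Yang property.

*Step 1: zeros.* The Cauchy–Binet formula gives

$$\sum_{|X|=|Y|}|\det F_{Y,X}|^2\prod_{j\in Y}u_j\prod_{x\in X}v_x=\det\big(1+\operatorname{diag}(u)F\operatorname{diag}(v)F^\dagger\big).$$

This does not vanish when all variables lie in the open unit disc.

Asano's contraction lemma [20] states that if $c_0+c_1u+c_2u'+c_3uu'$ has no zero with $|u|,|u'|<1$, then $c_0+c_3w$ has no zero with $|w|<1$. Multiply two copies of the polynomial above and contract each variable with its copy. This squares every coefficient. Setting all variables equal to $\sqrt z$ shows that $f$ has no zero with $|z|<1$.

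*Step 2: dilute sectors.* Let $k\le n=\lfloor N^{1/3}\rfloor$. For $|X|=k$, let $\gamma$ be the largest number of times a nonzero difference occurs in $X$. That few repeated differences lead to a large effective dimension was observed for very dilute states in Ref. [10].

Put $e_y=(e^{2\pi ixy/N})_{x\in X}$. For a rank $j$ projector $P$ and uniformly random $y$, Parseval's identity and the Cauchy–Schwarz inequality give

$$\mathbb E\|Pe_y\|^4=j^2+\sum_{q\ne0}\Big|\sum_{x'-x=q}P_{xx'}\Big|^2\le j^2+\gamma j.$$

Apply the Gram–Schmidt procedure to $k$ independent such vectors, and average over them in reverse order. This yields

$$\sum_Y|\det F_{Y,X}|^4=\frac{\mathbb E|\det(e_{y_1},\dots,e_{y_k})|^4}{k!\,N^k}\le\frac{\prod_{j=1}^k(j^2+\gamma j)}{k!\,N^k}\le\frac{k!}{N^k}(k+1)^\gamma.$$

Hence $Z_k\le\mathbb E_X(k+1)^\gamma$, with $X$ a uniformly random $k$-set.

Label the elements of $X$ as $x_1,\dots,x_k$. If $\gamma\ge t$, then $t$ relations $x_{i'}=x_i+q$ hold, with a common $q\neq0$ and distinct indices $i$. There are at most $Nk^{2t}/t!$ choices of such relations.

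Since $N$ is prime and larger than $k$, the relations must form disjoint paths. They are therefore satisfied by at most $N^{k-t}$ sequences, out of at least $N^k/2$ sequences of distinct sites. It follows that $\mathbb P(\gamma\ge t)\le2N(k^2/N)^t/t!$, and

$$Z_k\le2Ne^{(k+1)k^2/N}\le CN.$$

For large $N$ we conclude that $\sum_{k\le n}Z_k\le N^2$.

*Step 3: extrapolation.* We may assume $f(1)>2N^2$. Choose $z_0=1-\delta\in(0,1)$ with $f(z_0)=2N^2$. The terms with $k>n$ carry at least half of $f(z_0)$. Therefore $\varphi=\ln f$ satisfies $z_0\varphi'(z_0)\ge n/2$.

By Step 1, all $N$ zeros of $f$ are at distance at least $\delta$ from $z_0$. The $j$th Taylor coefficient of $\varphi$ at $z_0$ is thus at most $N\delta^{-j}$ in modulus, for $j\geq1$. On the interval $[z_0-z_0\delta/2,\,z_0]$, the Taylor polynomial of degree $L=\lceil\log_2N\rceil$ differs from $\varphi$ by at most $1$. On this interval we also have $0\le\varphi\le\ln(2N^2)$.

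A. A. Markov's inequality bounds the derivative of a degree $L$ polynomial on an interval of length $\ell$ by $2L^2/\ell$ times its maximum modulus. It gives $z_0\varphi'(z_0)\le C\delta^{-1}\ln^3N$, so that $\delta\le CN^{-1/3}\ln^3N$. Finally, $f(1)\le z_0^{-N}f(z_0)$ gives the required bound. ∎

### C. Integrability breaking and many-body localization

We turn to the interacting chains of Ref. [4]. With open or periodic boundary conditions, they are all of the form

$$H=\sum_i\Big[J\big(s_i^xs_{i+1}^x+s_i^ys_{i+1}^y\big)+J_zs_i^zs_{i+1}^z+J'\big(s_i^xs_{i+2}^x+s_i^ys_{i+2}^y\big)+h_is_i^z\Big],\tag{15}$$

with $J\ne0$, $J_z>0$ and $|h_i|\le h$. Divide the chain into consecutive blocks of a fixed length $\ell$. We assume that for large $N$

$$\sum_{\text{blocks}}\Big|\sum_{i\in\text{block}}h_i\Big|\le\frac{J_zN}8,\qquad\Big|\sum_i(-1)^ih_i\Big|\le\frac{J_zN}8.\tag{16}$$

This is immediate for zero field and for a single defect. For the Aubry–André field, the block sums and the alternating sum are bounded geometric series, so a large $\ell$ suffices. For independent fields uniform on $[-h,h]$, a block sum has mean modulus at most $h\sqrt\ell$. Taking $\ell>(8h/J_z)^2$, Eq. (16) then holds with probability tending to one, by the law of large numbers.

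**Theorem 5.** *Under these assumptions, the Néel initial state has $T_1(\omega)\ge cN$ for all large $N$. The constant $c>0$ depends only on $J$, $J_z$, $J'$, $h$ and $\ell$.*

We show that no product state can both be nearly stationary and have the Néel energy. Let $\pi=\bigotimes_i\omega_i$, so that $T_1$ is the relative entropy of $\omega$ with respect to $\pi$. Since $\omega$ has a definite magnetization, $\pi$ is diagonal in the $s^z$ basis. Write $\mu_i=\operatorname{tr}(\omega s_i^z)$.

We first use a standard link between relative entropy and local observables (compare Ref. [21]). Let $O_i$ be uniformly bounded operators, each supported within distance three of site $i$. Their supports split into a bounded number of families of disjoint intervals. Within one family the local relative entropies sum to at most $T_1$, because $\pi$ is a product state. The Pinsker and Cauchy–Schwarz inequalities then give

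$$\sum_i\big|\operatorname{tr}[(\omega-\pi)O_i]\big|\le C\sqrt{NT_1}.\tag{17}$$

Now take $O_i=\mathrm i[H,\,s_i^xs_{i+1}^y-s_i^ys_{i+1}^x]$. Its expectation in $\omega$ vanishes by stationarity. Only the hopping on the bond $(i,i+1)$ contributes to its diagonal part, which equals $\frac J2(s_i^z-s_{i+1}^z)$. Equation (17) therefore implies

$$\sum_i|\mu_i-\mu_{i+1}|\le C\sqrt{NT_1}.\tag{18}$$

The energy of $\pi$ is $J_z\sum_i\mu_i\mu_{i+1}+\sum_ih_i\mu_i$. In the first sum we use $\mu_i\mu_{i+1}\ge-\frac12|\mu_i-\mu_{i+1}|$. In the second we replace $\mu_i$ by its value at the start of each block, at a total cost of at most $h\ell\sum_i|\mu_i-\mu_{i+1}|$. With Eqs. (16) and (18), this gives

$$\operatorname{tr}(\pi H)\ge-\frac{J_zN}{16}-C\sqrt{NT_1}.$$

On the other hand, energy conservation and Eq. (16) give

$$\operatorname{tr}(\omega H)\le-\frac{J_zN}4+\frac{J_zN}{16}+C.$$

Applying Eq. (17) to the terms of $H$, we obtain $J_zN/8\le C\sqrt{NT_1}+C$, which proves the theorem. ∎

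It follows that $S_\alpha(\omega)\le N\ln2-cN$ for every $\alpha\ge1$. Condition (1) thus fails for all these quenches, including those in the ergodic regime, and the logarithmic growth of $T_1$ reported in Ref. [4] cannot persist to large $N$.

The cause is that the Néel energy lies an extensive distance from the center of the spectrum. For $J=1$, $J_z=1/2$ and $N=16$, this distance is about $2$, while the standard deviation of the spectrum is about $1.5$. This plausibly explains why small systems hide the linear term. Theorem 5 says nothing about the peak of $T_1/N$ observed near the localization transition.

## IV. Conclusions

Logarithmic growth of the total correlations is compatible with integrability, and linear growth occurs for the Néel quench in every model tested in Ref. [4]. The form of the growth is therefore not a generic indicator of ergodicity breaking.

The prefactor does carry information. For uniform density near half filling, our results can be summarized as follows.

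| Situation | $T_1(\omega)$ |
|---|---|
| Condition (1) with $\alpha=1$ | $\frac12\ln N+O(1)$ |
| Any number conserving free fermion quench from a Slater determinant | at least $\frac34\ln N-O(1)$ |
| XX ring (14), typical product state | $\ln N+O(1)$ |
| XX ring (14), quadratic residue state | $\frac32\ln N+O(1)$ |

A numerical test of condition (1) should therefore use initial states at the center of the spectrum and check whether $T_1-\frac12\ln N$ stays bounded.

Several questions remain open. We have not shown that any interacting chain attains the prefactor $1/2$. We expect that the lower bound $3/4$ can be raised to $1$, which Theorem 3 shows would be optimal. We also expect the bound on $T_2$ in Theorem 4 to be far from sharp.
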